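\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hsa}{\mathcal{A}^{\mathrm{hs};\varpi}}
\newcommand{\hsai}{\mathcal{A}^{\mathrm{hs};\infty}}
\newcommand{\ai}{\mathfrak{a}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\st}{\leq_{\mathrm{st}}}

\title[Concentration by superposition]{Concentration of the half-space Airy line ensembles by superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Yang proved that the $k$th curve of a half-space Airy line ensemble, at a fixed time, lies within order $k^{-1/3}\sqrt{\log(2+k)}$ of $-(3\pi k/2)^{2/3}$, with exponential tails. We give a short proof of their theorem. Two independent samples of the critical Pfaffian Schur measure, taken together, have the same law as two slices of a determinantal Schur process. It follows that the square of a tail probability of a half-space curve is at most twice a tail probability of a point of the Airy point process.
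\end{abstract}
\maketitle

\section{Introduction and the main theorem}

\subsection{Preface}

The Airy line ensemble describes the edge of many models in the Kardar--Parisi--Zhang class. In the presence of a boundary its role is taken by the half-space Airy line ensembles $\hsa=\{\hsa_k\}_{k\geq1}$, which live on $[0,\infty)$ and depend on a parameter $\varpi\in\mathbb R\cup\{\infty\}$. Dimitrov and Yang \cite{DY} constructed them for finite $\varpi$ from the Pfaffian Schur processes of \cite{BR,BBCS}. Dimitrov, Serio and Yang \cite{DSY} then obtained the pinned ensemble $\hsai$ by letting $\varpi\to\infty$.

In full space, it is well understood how far the $k$th curve can stray from its typical height. The heights at one time form the Airy point process $\ai_1>\ai_2>\cdots$, which is determinantal. The number of its points in a half-line is therefore a sum of independent Bernoulli variables \cite{HKPV}, whose variance is logarithmic \cite{Sos}. The resulting tail bounds \cite{CG,DV} feed into the construction of the directed landscape \cite{DOV}. The half-space ensembles are Pfaffian, and this reasoning does not apply to them directly. The following theorem was proved by Huang and Yang \cite[Theorem~1.1]{HY}.

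\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds. Given $\varpi\in\mathbb R\cup\{\infty\}$ and $L>0$, one can find $C_{\varpi,L}<\infty$ for which
\begin{equation}\label{eq:main}
 \PP\left(\left|\hsa_k(t)+\left(\frac{3\pi k}{2}\right)^{2/3}\right|\geq uk^{-1/3}\sqrt{\log(2+k)}\right)\leq C_{\varpi,L}e^{-cu}
\end{equation}
whenever $k\in\mathbb N$, $t\in[0,L]$ and $u\geq1$. For $k\geq2$, one may replace $C_{\varpi,L}$ by an absolute constant $C'$, and the bound then holds for all $\varpi\in\mathbb R\cup\{\infty\}$, $t\geq0$ and $u\geq1$.
\end{theorem}

The proof in \cite{HY} reduces to $\varpi=\infty$ and then has two long parts. One computes and estimates the variance of the Pfaffian counting function, which gives a tail of order $u^{-2}$. The other upgrades this tail by showing that $\hsai_k(t)$ is log-concave, through a matrix Ornstein--Uhlenbeck model and its edge limit.

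The purpose of this paper is to prove Theorem~\ref{thm:main} without either part. We reduce to the critical case $\varpi=0$ instead, and take two independent copies of the discrete model. Their union has the law of the union of two dependent determinantal configurations (Lemma~\ref{lem:superposition}). If both copies have too many particles above some level, then so does one of the determinantal configurations, and likewise for too few. Hence half-space tails are bounded by square roots of full-space tails, uniformly in time. A square root only halves the constant in the exponent, so the theorem follows from the classical determinantal estimate.

The superposition identity has close relatives. It goes back to Dyson and Gunson \cite{Gun} that alternate eigenvalues in the union of two independent circular orthogonal ensembles form a circular unitary ensemble. Forrester and Rains \cite{FR1,FR2} found the Hermitian versions. In our setting those results correspond to the time $t=0$. To reach all times we use Okada's minor summation formula \cite{Oka,Ste} in the squared form given by Byun \cite{Byun}, who interpreted it as a reflection principle for counting non-intersecting paths with a free boundary. A related folding of dimer configurations appears in \cite{LRR}. Our contribution is to apply this formula with a weight on each site at a fixed time, and to deduce the tail comparison of Proposition~\ref{prop:comparison}. Two short steps are taken from \cite{HY} and are proved again here: the interlacing between different boundary parameters (Lemma~\ref{lem:boundary}) and the contour bound for the top curve (Proposition~\ref{prop:tails}(2)).

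\subsection{Definition of the half-space Airy line ensembles}\label{subsec:def}

We recall the discrete measures from which the ensembles are built, and state the facts from \cite{DY,DSY,DNV} that we use. Fix $q\in(0,1)$ throughout. For partitions $\lambda$ and $\mu$, let $s_{\lambda/\mu}(q^M)$ be the skew Schur polynomial evaluated at $M$ variables equal to $q$, and let $s_\lambda=s_{\lambda/\emptyset}$. Put $\tau_\alpha(\lambda)=\alpha^{\lambda_1-\lambda_2+\lambda_3-\cdots}$, with $0^0=1$.

\begin{definition}\label{def:measures}
Let $M\geq0$ and $N\geq1$ be integers, and let $\alpha\in[0,q^{-1})$. The \emph{Pfaffian Schur measure} and the \emph{Schur measure} are the probability measures on partitions given by
\[
 \mathsf P_\alpha^{M,N}(\lambda)\propto s_\lambda(q^N)\sum_\rho\tau_\alpha(\rho)s_{\lambda/\rho}(q^M),
 \qquad
 \mathsf S^{M,N}(\nu)\propto s_\nu(q^N)s_\nu(q^{N+M}).
\]
\end{definition}

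The Pfaffian Schur process used in \cite{DY}, where $\alpha$ is called $c$, gives the sequence $(\lambda^0,\dots,\lambda^N)$ the weight $\tau_\alpha(\lambda^0)s_{\lambda^1/\lambda^0}(q)\cdots s_{\lambda^N/\lambda^{N-1}}(q)s_{\lambda^N}(q^N)$. Summing out the other partitions by \eqref{eq:branching} and \eqref{eq:Cauchy} below shows that $\lambda^M$ has law $\mathsf P_\alpha^{M,N}$. For $t\geq0$, set
\[
 \sigma_q=\frac{q^{1/3}(1+q)^{1/3}}{1-q},\qquad
 M_N=\left\lfloor\frac{2(1+q)^{2/3}}{q^{1/3}}\,tN^{2/3}\right\rfloor,\qquad
 \Phi_N(v)=\frac{1}{\sigma_qN^{1/3}}\left(v-\frac{q(2N+M_N)}{1-q}\right)+t^2.
\]

\begin{proposition}[\cite{DY,DSY,DNV}]\label{prop:limits}
Fix $k\in\mathbb N$ and $t\geq0$.
\begin{enumerate}
\item Let $\varpi\in\mathbb R$ and $\alpha_N=1-\varpi\sigma_q^{-1}N^{-1/3}$. If $\lambda\sim\mathsf P_{\alpha_N}^{M_N,N}$, then $\Phi_N(\lambda_k)\Rightarrow\hsa_k(t)$ as $N\to\infty$.
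\item As $\varpi\to\infty$, we have $\hsa_k(t)\Rightarrow\hsai_k(t)$. The curves of $\hsai$ are continuous on $[0,\infty)$.
\item If $\nu\sim\mathsf S^{M_N,N}$, then $\Phi_N(\nu_k)\Rightarrow\ai_k$ as $N\to\infty$.
\end{enumerate}
\end{proposition}

Parts (1) and (2) are the one-point marginals of the limits that construct the ensembles; see \cite[Definition~5.20, Proposition~5.21 and the proof of Theorem~1.4]{DY} and \cite[Theorem~1.13]{DSY}. Part (3) is the classical edge limit of geometric last-passage percolation. It is \cite[Theorem~1.1]{DNV} with $n=m_n=N$ and weights of mean $q^2/(1-q^2)$. Indeed, by the RSK correspondence, $\nu_k$ has the law of the difference between the $k$-path and $(k-1)$-path passage times in an $(N+M_N)\times N$ rectangle. None of these statements is quantitative in $k$.

From the Pfaffian kernels we need only the one-point density $\varrho_t^\varpi$ of the point process $\{\hsa_k(t)\}_{k\geq1}$. Let $\mathcal C_a^\varphi$ be the upward-oriented contour formed by the two rays $a+e^{\pm\im\varphi}[0,\infty)$. By \cite[Theorem~1.4]{DY} and \cite[Theorem~1.16]{DSY},
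\begin{align}
 \varrho_t^\varpi(x)&=\frac1{(2\pi\im)^2}\int_{\mathcal C_{|\varpi|+9-t}^{\pi/3}}\!dz\int_{\mathcal C_{|\varpi|+3-t}^{2\pi/3}}\!dw\,
 \frac{(z+w+2t)(z+t+\varpi)}{2(z+t)(z-w)(w+t+\varpi)}\,e^{z^3/3-w^3/3-x(z-w)},\label{eq:density}\\
 \varrho_t^\infty(x)&=\frac1{(2\pi\im)^2}\int_{\mathcal C_{1+t}^{\pi/3}}\!dz\int_{\mathcal C_{1+t}^{\pi/3}}\!dw\,
 \frac{z-w+2t}{2(z+t)(z+w)}\,e^{z^3/3+w^3/3-x(z+w)}.\label{eq:density pinned}
\end{align}
Here \eqref{eq:density} holds for $\varpi\in\mathbb R$ and $t\geq0$, and \eqref{eq:density pinned} holds for $t>0$.

\subsection{Main inputs and the proof of Theorem \ref{thm:main}}

The theorem follows from two propositions. The first is the comparison with full space.

\begin{proposition}\label{prop:comparison}
For all $\varpi\in\mathbb R\cup\{\infty\}$, $t\geq0$ and $x\in\mathbb R$,
\begin{align*}
 \PP\big(\hsa_k(t)\leq x\big)^2&\leq2\,\PP(\ai_{k+1}\leq x)\qquad\mbox{for }k\geq1,\\
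 \PP\big(\hsa_k(t)\geq x\big)^2&\leq2\,\PP(\ai_{k-1}\geq x)\qquad\mbox{for }k\geq2.
\end{align*}
\end{proposition}

The second bounds the right sides above, and covers the one remaining case, the upper tail for $k=1$. We write
\[
 \gamma_j=(3\pi j/2)^{2/3}\quad\mbox{for real }j\geq0,\qquad
 \mathcal E_k(y)=\frac{y^2}{y+\log(2+k)}\quad\mbox{for }y>0,
\]
and note that $\mathcal E_k(y)\leq y$.

\begin{proposition}\label{prop:tails}
The following bounds hold.
\begin{enumerate}
\item There are absolute constants $C_0,c_0>0$ such that, for all $y>0$,
\begin{align*}
 \PP\big(\ai_{k+1}\leq-\gamma_k-yk^{-1/3}\big)&\leq C_0e^{-c_0\mathcal E_k(y)}\qquad\mbox{for }k\geq1,\\
 \PP\big(\ai_{k-1}\geq-\gamma_k+yk^{-1/3}\big)&\leq C_0e^{-c_0\mathcal E_k(y)}\qquad\mbox{for }k\geq2.
\end{align*}
\item For $\varpi\in\mathbb R\cup\{\infty\}$ and $L>0$, there is $D_{\varpi,L}<\infty$ such that $\PP(\hsa_1(t)\geq x)\leq D_{\varpi,L}e^{-2x}$ for all $t\in[0,L]$ and $x\in\mathbb R$.
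\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $y=u\sqrt{\log(2+k)}$. Since $u\geq1$ and $\log(2+k)>1$,
\begin{equation}\label{eq:exponent}
 \mathcal E_k(y)=\frac{u^2}{1+u/\sqrt{\log(2+k)}}\geq\frac12\min\left(u^2,u\sqrt{\log(2+k)}\right)\geq\frac u2.
\end{equation}
For $k\geq2$, Propositions~\ref{prop:comparison} and \ref{prop:tails}(1) give
\[
 \PP\left(|\hsa_k(t)+\gamma_k|\geq yk^{-1/3}\right)\leq2\sqrt{2C_0}\,e^{-c_0\mathcal E_k(y)/2}
\]
for every $\varpi$ and every $t\geq0$. For $k=1$ they give the same bound on the lower tail. By Proposition~\ref{prop:tails}(2), the upper tail for $k=1$ and $t\in[0,L]$ is at most $D_{\varpi,L}e^{2\gamma_1-2y}\leq D_{\varpi,L}e^{2\gamma_1}e^{-2\mathcal E_1(y)}$. In view of \eqref{eq:exponent}, the theorem holds with $c=\min(c_0/4,1)$, $C'=2\sqrt{2C_0}$ and $C_{\varpi,L}=C'+D_{\varpi,L}e^{2\gamma_1}$.
\end{proof}

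\begin{remark}
If we omit the last inequality in \eqref{eq:exponent}, we get Theorem~\ref{thm:main} with $e^{-cu}$ replaced by $\exp(-c\min(u^2,u\sqrt{\log(2+k)}))$. So the tails are in fact sub-Gaussian in the range $u\leq\sqrt{\log(2+k)}$.
\end{remark}

\subsection{Outline of the rest of the paper}
Section~\ref{sec:comparison} establishes the superposition identity and deduces Proposition~\ref{prop:comparison}. Section~\ref{sec:tails} contains the standard estimates that make up Proposition~\ref{prop:tails}.

\section{Superposition of two copies: Proof of Proposition \ref{prop:comparison}}\label{sec:comparison}

Fix an even $N\geq2$ and $M\geq0$, and drop them from the notation $\mathsf P_\alpha^{M,N}$ and $\mathsf S^{M,N}$. All partitions in this section have at most $N$ nonzero parts, which loses nothing because $s_\lambda(q^N)$ vanishes otherwise. The map
\[
 \lambda\longmapsto X(\lambda)=\{\lambda_i+N-i:1\leq i\leq N\}
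\]
is a bijection from these partitions to the $N$-element subsets of $\mathbb Z_{\geq0}$. We write $\mu\preceq\lambda$ if $\lambda_1\geq\mu_1\geq\lambda_2\geq\mu_2\geq\cdots$, and we use $\st$ for stochastic domination.

\subsection{Interlacing couplings}

Let $f(z)=\sum_{n\geq0}f_nz^n$ be a finite product of factors of the form $1+z$ or $(1-\alpha z)^{-1}$ with $\alpha\in[0,q^{-1})$. Set $f_n=0$ for $n<0$, and let $T(f)$ be the upper triangular matrix $(f_{y-x})_{x,y\geq0}$. Define $s_{\lambda/\mu}[f]$ to be the minor of $T(f)$ with rows $X(\mu)$ and columns $X(\lambda)$. By the Jacobi--Trudi formula, this is the skew Schur function under the specialization $h_n\mapsto f_n$. Two series will matter most:
\[
 \psi(z)=(1-qz)^{-M},\qquad\omega(z)=\frac{1+z}{1-z}=1+2z+2z^2+\cdots.
\]
In particular $s_{\lambda/\mu}[\psi]=s_{\lambda/\mu}(q^M)$. We use the branching rule, the one-variable evaluations and the skew Cauchy identity \cite[Section~I.5]{Mac}. For two such series $f$ and $g$, they read
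\begin{gather}
 \sum_\mu s_{\lambda/\mu}[f]\,s_{\mu/\rho}[g]=s_{\lambda/\rho}[fg],\label{eq:branching}\\
 s_{\lambda/\mu}[(1-\alpha z)^{-1}]=\alpha^{|\lambda|-|\mu|}\mathbf 1\{\mu\preceq\lambda\},\qquad
 s_{\lambda/\mu}[1+z]=\mathbf 1\{\lambda_i-\mu_i\in\{0,1\}\mbox{ for all }i\},\label{eq:strips}\\
 \sum_\lambda s_{\lambda/\mu}[f]\,s_\lambda(q^N)=f(q)^Ns_\mu(q^N).\label{eq:Cauchy}
\end{gather}
The first two lines show that $s_{\lambda/\mu}[f]\geq0$.

For a nonnegative function $F$ on partitions, put
\[
 (\Gamma_fF)(\lambda)=\sum_\mu s_{\lambda/\mu}[f]F(\mu),\qquad
 Z(F)=\sum_\lambda F(\lambda)s_\lambda(q^N),\qquad
 \mathsf Q[F](\lambda)=\frac{F(\lambda)s_\lambda(q^N)}{Z(F)},
\]
the last whenever $0<Z(F)<\infty$. By \eqref{eq:branching} we have $\Gamma_f\Gamma_g=\Gamma_{fg}=\Gamma_g\Gamma_f$, and by \eqref{eq:Cauchy} we have $Z(\Gamma_fF)=f(q)^NZ(F)$. The measures of Definition~\ref{def:measures} are
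\[
 \mathsf P_\alpha=\mathsf Q[\Gamma_\psi\tau_\alpha],\qquad
 \mathsf S=\mathsf Q[G],\qquad\mbox{where }G(\nu)=s_\nu(q^{N+M})=\sum_\rho s_{\nu/\rho}[\psi]s_\rho(q^N).
\]

\begin{lemma}\label{lem:step}
Suppose $0<Z(F)<\infty$. Let $\mu\sim\mathsf Q[F]$ and $\lambda\sim\mathsf Q[\Gamma_fF]$, and let $k\in\mathbb N$.
\begin{enumerate}
\item If $f=(1-\alpha z)^{-1}$, then $\lambda_{k+1}\st\mu_k\st\lambda_k$.
\item If $f=\omega$, then $\lambda_{k+1}-1\st\mu_k\st\lambda_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the pair $(\mu,\lambda)$ the weight $F(\mu)s_{\lambda/\mu}[f]s_\lambda(q^N)/Z(\Gamma_fF)$. Its $\lambda$-marginal is $\mathsf Q[\Gamma_fF]$ by definition, and its $\mu$-marginal is $\mathsf Q[F]$ by \eqref{eq:Cauchy}. Under this coupling $s_{\lambda/\mu}[f]>0$ almost surely. In case (1), this forces $\mu\preceq\lambda$ by \eqref{eq:strips}. In case (2), by \eqref{eq:branching} and \eqref{eq:strips}, there is a partition $\kappa$ with $\mu\preceq\kappa$ and $\lambda_i-\kappa_i\in\{0,1\}$ for all $i$. Then $\lambda_{k+1}-1\leq\kappa_{k+1}\leq\mu_k\leq\kappa_k\leq\lambda_k$.
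\end{proof}

The next lemma and its proof follow \cite[Lemma~2.1]{HY}; the underlying dynamics are those of \cite{BBCS}.

\begin{lemma}\label{lem:boundary}
Let $\alpha,\beta\in[0,q^{-1})$. If $\lambda\sim\mathsf P_\alpha$ and $\mu\sim\mathsf P_\beta$, then $\lambda_{k+1}\st\mu_k$ for every $k\in\mathbb N$.
\end{lemma}

\begin{proof}
The function $\tau_0$ is the indicator that $\kappa_{2i-1}=\kappa_{2i}$ for all $i$. Given $\rho$, the only such $\kappa$ with $\kappa\preceq\rho$ is $(\rho_2,\rho_2,\rho_4,\rho_4,\dots)$, and then $|\rho|-|\kappa|=\rho_1-\rho_2+\rho_3-\cdots$. So $\tau_\alpha=\Gamma_f\tau_0$ for $f=(1-\alpha z)^{-1}$, and hence $\Gamma_\psi\tau_\alpha=\Gamma_f(\Gamma_\psi\tau_0)$. Let $\eta\sim\mathsf P_0$. Lemma~\ref{lem:step}(1), used once for $\alpha$ and once for $\beta$, gives $\lambda_{k+1}\st\eta_k\st\mu_k$.
\end{proof}

\subsection{The superposition identity}

The following is the even case of \cite[Theorem~2.4]{Byun}. We include its short derivation from Okada's formula.

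\begin{lemma}\label{lem:Okada}
Let $A$ be a real $N\times n$ matrix with $n\geq N$, and let $U$ be the upper left $n\times n$ block of $T(\omega)$. Write $A_S$ for the submatrix of $A$ with column set $S$. Then
\[
 \Big(\sum_{|S|=N}\det A_S\Big)^2=\det(AUA^{\mathsf T}).
\]
\end{lemma}

\begin{proof}
Let $E$ be the $n\times n$ matrix with entries $E_{xy}=\operatorname{sgn}(y-x)$, and let $P=AEA^{\mathsf T}$. For even $N$, the minor summation formula \cite[Theorem~3]{Oka} (see also \cite{Ste}) states that $\sum_S\det A_S=\operatorname{Pf}(P)$. So the left side is $\det P$. Now $U-E$ is the all-ones matrix, so $AUA^{\mathsf T}=P+vv^{\mathsf T}$, where $v$ is the sum of the columns of $A$. Finally, $\det(P+vv^{\mathsf T})=\det P+v^{\mathsf T}\operatorname{adj}(P)v=\det P$, because the adjugate of a skew-symmetric matrix of even order is skew-symmetric.
\end{proof}

We now specialize to the critical parameter $\alpha=1$, for which $\tau_1\equiv1$. We write $\uplus$ for union with multiplicity.

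\begin{lemma}\label{lem:superposition}
Let $\lambda$ and $\tilde\lambda$ be independent with law $\mathsf P_1$. There is a coupling of $\nu\sim\mathsf Q[G]=\mathsf S$ and $\mu\sim\mathsf Q[\Gamma_\omega G]$ such that
\[
 X(\lambda)\uplus X(\tilde\lambda)\overset{d}{=}X(\nu)\uplus X(\mu).
\]
\end{lemma}

\begin{proof}
Take $n\geq N$ and real numbers $g_0,\dots,g_{n-1}$. Set $g_x=0$ for $x\geq n$, and write $g^\lambda=\prod_{x\in X(\lambda)}g_x$. Let $B$ consist of the rows $X(\emptyset)=\{0,\dots,N-1\}$ of $T((1-qz)^{-N})$, so that $\det B_{X(\lambda)}=s_\lambda(q^N)$. Consider
\[
 A=B\,\operatorname{diag}(g_0,g_1,\dots)\,T(\psi)^{\mathsf T}.
\]
Only the first $n$ columns of $A$ can be nonzero. By the Cauchy--Binet formula,
\[
 \Psi(\rho):=\det A_{X(\rho)}=\sum_\nu g^\nu s_\nu(q^N)s_{\nu/\rho}[\psi].
\]
Summing over $\rho$ gives $\sum_\rho\Psi(\rho)=Z\,\mathbb E[g^\lambda]$, where $Z=Z(\Gamma_\psi\tau_1)$. We square this and apply Lemma~\ref{lem:Okada}, then Cauchy--Binet, and then \eqref{eq:branching}. All sums involved are finite, and the result is
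\begin{equation}\label{eq:square}
 Z^2\,\mathbb E\big[g^\lambda g^{\tilde\lambda}\big]
 =\sum_{\rho,\sigma}\Psi(\rho)\,s_{\sigma/\rho}[\omega]\,\Psi(\sigma)
 =\sum_{\nu,\mu}g^\nu g^\mu\,W(\nu,\mu),
\end{equation}
where
\[
 W(\nu,\mu)=s_\nu(q^N)s_\mu(q^N)\sum_\rho s_{\nu/\rho}[\psi]\,s_{\mu/\rho}[\psi\omega]\geq0.
\]
Both sides of \eqref{eq:square} are polynomials in $g_0,\dots,g_{n-1}$, and the monomial $g^\nu g^\mu$ records exactly the multiset $X(\nu)\uplus X(\mu)$. Since $n$ is arbitrary, comparing coefficients gives, for every multiset $\mathcal X$,
\[
 \PP\big(X(\lambda)\uplus X(\tilde\lambda)=\mathcal X\big)=Z^{-2}\sum_{X(\nu)\uplus X(\mu)=\mathcal X}W(\nu,\mu).
\]
Summing over $\mathcal X$ shows that $Z^{-2}W$ is a probability measure, and we take it as the law of $(\nu,\mu)$. It has the stated marginals, because \eqref{eq:Cauchy} and \eqref{eq:branching} give
\[
 \sum_\mu W(\nu,\mu)=\psi(q)^N\omega(q)^N\,G(\nu)s_\nu(q^N),\qquad
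 \sum_\nu W(\nu,\mu)=\psi(q)^N\,(\Gamma_\omega G)(\mu)s_\mu(q^N).\qedhere
\]
\end{proof}

\begin{remark}
The weight $W$ is that of two slices of a Schur process. This process is made of the half-space process and its mirror image, joined by one extra step $\omega$. For $N=1$ and $M=0$ the same formula gives the law of the minimum and maximum of two independent geometric variables.
\end{remark}

\subsection{Proof of Proposition \ref{prop:comparison}}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
We first prove the inequalities at finite $N$, and then pass to the limit.

\medskip\noindent\textbf{Step 1.} Let $\lambda,\tilde\lambda,\nu,\mu$ be as in Lemma~\ref{lem:superposition}. Fix $1\leq k<N$ and $b\in\mathbb R$, and put $a=b+N-k$.

If $\lambda_k\geq b$ and $\tilde\lambda_k\geq b$, then $X(\lambda)\uplus X(\tilde\lambda)$ has at least $2k$ points in $[a,\infty)$. For $X(\nu)\uplus X(\mu)$ to have that many, $X(\nu)$ must have at least $k$ points there or $X(\mu)$ must have at least $k+1$. By Lemmas~\ref{lem:superposition} and \ref{lem:step}(2),
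\[
 \PP(\lambda_k\geq b)^2\leq\PP(\nu_k\geq b)+\PP(\mu_{k+1}-1\geq b)\leq2\,\PP(\nu_k\geq b).
\]
If instead $\lambda_k\leq b$ and $\tilde\lambda_k\leq b$, then the union has at most $2k-2$ points in $(a,\infty)$. For $X(\nu)\uplus X(\mu)$ to have that few, one of $X(\nu)$ and $X(\mu)$ must have at most $k-1$ points there. The same two lemmas give
\[
 \PP(\lambda_k\leq b)^2\leq\PP(\nu_k\leq b)+\PP(\mu_k\leq b)\leq2\,\PP(\nu_k\leq b).
\]
Now let $\eta\sim\mathsf P_\alpha$ for any $\alpha\in[0,q^{-1})$. Lemma~\ref{lem:boundary} gives $\lambda_{k+1}\st\eta_k$, and $\eta_k\st\lambda_{k-1}$ if $k\geq2$. So for $N>k+1$ and all $b\in\mathbb R$,
\begin{equation}\label{eq:finite}
 \PP(\eta_k\leq b)^2\leq2\,\PP(\nu_{k+1}\leq b)\quad(k\geq1),\qquad
 \PP(\eta_k\geq b)^2\leq2\,\PP(\nu_{k-1}\geq b)\quad(k\geq2).
\end{equation}

\medskip\noindent\textbf{Step 2.} The property that $\PP(Y\leq x)^2\leq2\,\PP(Y'\leq x)$ for all $x$ is preserved when $Y$ and $Y'$ converge in law. Indeed, it passes to the limit at common continuity points, and extends to all $x$ by right-continuity. The same holds for upper tails, by changing signs.

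Fix $\varpi\in\mathbb R$ and $t\geq0$. In \eqref{eq:finite}, take $M=M_N$ and $\alpha=\alpha_N$, which lies in $[0,q^{-1})$ for large $N$. Apply the increasing map $\Phi_N$ to both variables and let $N\to\infty$ through even integers. By parts (1) and (3) of Proposition~\ref{prop:limits}, this proves the proposition for finite $\varpi$. Letting $\varpi\to\infty$ and using part (2) proves it for $\varpi=\infty$.
\end{proof}

\section{The Airy point process and the top curve: Proof of Proposition \ref{prop:tails}}\label{sec:tails}

\begin{proof}[Proof of Proposition \ref{prop:tails}(1)]
We use the usual determinantal argument, as in \cite{CG,DV}. In this proof $C$ and $c$ are positive absolute constants that may change from line to line.

For real $j\geq0$, let $\mathcal N_j=\#\{i:\ai_i>-\gamma_j\}$. This is distributed as a sum of independent Bernoulli variables \cite[Theorem~7]{HKPV}. The number of Airy points above $-r$ has mean $\frac2{3\pi}r^{3/2}+O(1)$ and variance $O(\log(2+r))$ for $r\geq0$; see \cite[Theorem~1]{Sos}, and also \cite[Proposition~1.3]{CG} and \cite{CC}. Thus
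\[
 |\mathbb E\mathcal N_j-j|\leq C_1,\qquad\operatorname{Var}(\mathcal N_j)\leq C_1\log(2+j)
\]
for an absolute constant $C_1$. We claim that
\begin{equation}\label{eq:Bernstein}
 \PP\big(|\mathcal N_j-j|\geq y-1\big)\leq Ce^{-c\mathcal E_k(y)}\qquad\mbox{for }k\geq1,\ y>0,\ 0\leq j\leq k+y.
\end{equation}
For $y\leq2(C_1+1)$ this holds once $C$ is large, since $\mathcal E_k(y)\leq y$. For larger $y$, the event implies $|\mathcal N_j-\mathbb E\mathcal N_j|\geq y/2$. By Bernstein's inequality its probability is at most $2\exp(-cy^2/(y+\log(2+j)))$. Since $\log(2+j)\leq\log(2+k)+y$, the claim follows.

As $\mathcal E_k(4y)\leq16\,\mathcal E_k(y)$, it is enough to bound the two probabilities by $Ce^{-c\mathcal E_k(y)}$ with $4yk^{-1/3}$ in place of $yk^{-1/3}$. From $\gamma_k\leq3k^{2/3}$ and $|s^{2/3}-1|\leq|s-1|$ for $s\geq0$, we get
\[
 |\gamma_j-\gamma_k|\leq3|j-k|k^{-1/3}\qquad\mbox{for all }j\geq0.
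\]
Consequently,
\begin{align*}
 \{\ai_{k+1}\leq-\gamma_k-4yk^{-1/3}\}&\subseteq\{\mathcal N_{k+y}\leq k\}&&\mbox{for }k\geq1,\ y>0,\\
 \{\ai_{k-1}\geq-\gamma_k+4yk^{-1/3}\}&\subseteq\{\mathcal N_{k-y}\geq k-1\}&&\mbox{for }k\geq2,\ 0<y\leq k,
\end{align*}
and \eqref{eq:Bernstein} bounds the probabilities of both events on the right.

It remains to treat the upper tail when $y>k$. In that case $-\gamma_k+4yk^{-1/3}\geq yk^{-1/3}\geq y^{2/3}$. The Airy point process has one-point density $\int_x^\infty\Ai(s)^2\,ds$, which is at most $Ce^{-4x^{3/2}/3}$ for $x\geq0$. Hence the probability is at most
\[
 \PP(\ai_1\geq y^{2/3})\leq C\int_{y^{2/3}}^\infty e^{-4x^{3/2}/3}\,dx\leq Ce^{-y}\leq Ce^{-\mathcal E_k(y)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tails}(2)]
We bound the one-point density as \cite[Section~3.3]{HY} does for finite $\varpi$. Here $C$ depends only on $\varpi$ and $L$. Let $t\in[0,L]$, with $t>0$ if $\varpi=\infty$.

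On the contours in \eqref{eq:density} we have $\operatorname{Re}(z-w)\geq6$ and $|z+t|\geq9$. Also $|w+t+\varpi|\geq3\sin(\pi/3)$, because $w+t+\varpi$ lies on $\mathcal C_a^{2\pi/3}$ with $a=|\varpi|+\varpi+3\geq3$. On the contours in \eqref{eq:density pinned} we have $\operatorname{Re}(z+w)\geq2$ and $|z+t|\geq1$. So in both formulas the rational factor has modulus at most $C(1+|z|+|w|)^2$, and for $x\geq0$ the exponential factor involving $x$ has modulus at most $e^{-2x}$.

The vertices of the contours stay in a bounded set, and each ray points in a direction of steepest decay of its cubic term. The cubic part of the exponent therefore has real part at most $C-(|z|^3+|w|^3)/4$. Integrating, we obtain $\varrho_t^\varpi(x)\leq Ce^{-2x}$, and so
\[
 \PP\big(\hsa_1(t)\geq x\big)\leq\int_x^\infty\varrho_t^\varpi(v)\,dv\leq Ce^{-2x}\qquad\mbox{for }x\geq0.
\]
For $x<0$ the bound is trivial once $C\geq1$. When $\varpi=\infty$, it extends to $t=0$ by the continuity of $\hsai_1$.
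\end{proof}

\end{document}
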